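\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\F}{\mathcal{F}^{(2)}}
\newcommand{\M}{\mathcal{M}^{(2)}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\V}{\mathbf{v}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_G}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{define}{Definition}

\begin{document}

\title{Optimally Competitive Prior-Free Auction with Ordered Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of a digital good faces bidders who are ranked in a known order, but knows nothing else about their valuations. The standard target for her revenue is the monotone-price benchmark $\M$. This is the best revenue from prices that respect the order and do not exceed the second highest bid.

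Leonardi and Roughgarden gave a truthful auction that is $O(\log^* n)$-competitive against $\M$. Bhattacharya, Kulkarni and Xu, and independently Koutsoupias, Leonardi and Roughgarden, reduced the ratio to a large constant.

We determine the optimal ratio. It equals $\lambda^*=\lim_{N\to\infty}\E[\M(\V)]/N$, where $\V$ consists of $N$ independent bids from the equal-revenue distribution. We prove that $2.81<\lambda^*<4.92$, and we bound the rate of convergence of the limit. The same formula gives the optimal ratio for every benchmark that is monotone, scales with the bids, and does not increase when a bidder leaves.
\end{abstract}

\section{Introduction}

We study the sale of an item in unlimited supply to bidders with private valuations, each of whom wants one copy. The auction must be \emph{truthful}: reporting her valuation is a dominant strategy for every bidder. It must also be \emph{prior-free}: its revenue is compared with a benchmark on each bid vector separately, with no distributional assumption. An auction is \emph{$\rho$-competitive} if its expected revenue is always at least $1/\rho$ times the benchmark.

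For bidders who look alike to the seller, the usual benchmark is $\F$, the best revenue from a single price that is at most the second highest bid. Its optimal ratio is known. Goldberg et al.~\cite{GHKS} proved a lower bound of about $2.42$, and Chen, Gravin and Lu~\cite{CGL} matched it.

Leonardi and Roughgarden~\cite{LR} considered a seller who knows how the bidders' reserve prices are ordered. The appropriate benchmark, $\M$, allows any sequence of prices that is monotone in this order and bounded by the second highest bid. It can exceed $\F$ by a factor of $\Theta(\log n)$. They obtained the ratio $O(\log^* n)$. Bhattacharya, Kulkarni and Xu~\cite{BKX} obtained the ratio $2700$, and left the optimization of this constant as an open question. A constant ratio was found independently in~\cite{KLR}.

The natural source of lower bounds is the \emph{equal-revenue distribution}, under which $\pr[v\ge x]=1/x$ for all $x\geq1$. No truthful auction earns more than $1$ per bidder from independent bids of this kind. Thus, if $v_1,\dots,v_N$ are such bids, no ratio can be smaller than
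\[
\lambda_N=\frac1N\,\E\big[\M(v_1,\dots,v_N)\big].
\]
The sequence $\lambda_N$ is nondecreasing (Claim~\ref{cl:poisson}). Let $\lambda^*$ be its limit.

\paragraph{Our Result} \emph{For every number of bidders, there is a truthful auction that is $\lambda^*$-competitive against $\M$, and no smaller constant has this property. Moreover, $2.81<\lambda^*<4.92$ and $\lambda^*-\lambda_N=O(N^{-1/3})$.}

\medskip
In particular, $\M$ is strictly harder to compete against than $\F$. The first sentence of the result is a special case of a theorem about a general class of benchmarks (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\paragraph{Remark} We do not have a closed form for $\lambda^*$, although the rate of convergence allows it to be computed to any accuracy. Our auction comes from linear programs of exponential size and, unlike those of~\cite{BKX,KLR}, is not known to run in polynomial time. We also leave open the optimal ratio for each fixed number of bidders.

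\subsection{Previous Work}

Competitive auctions for digital goods are due to Goldberg et al.; see~\cite{GHKSW}. Monotone prices were used as a benchmark by Aggarwal and Hartline~\cite{AH}, whose guarantee has an additive loss. The benchmark $\M$ of~\cite{LR} arises from the framework of Hartline and Roughgarden~\cite{HR}. The auctions of~\cite{BKX,KLR} learn prices from a random half of the bidders. The joint paper~\cite{BKKLRX} presents this line of work, including its extension to limited supply. To our knowledge, the best lower bound for $\M$ was the bound of $2.42$ inherited from $\F$.

The work closest to ours in method is that of Chen, Gravin and Lu~\cite{CGL}. For any monotone benchmark, they express the optimal ratio as a maximum over upward closed sets of bid vectors. We use this theorem as a black box. They evaluate the maximum for $\F$ and for the best multi-unit Vickrey revenue, and~\cite{CGL2} treats a variant of $\F$. These benchmarks are symmetric, and for each $n$ the ratio is given by $n$ i.i.d.\ equal-revenue bids. The corresponding statement for $\M$ is false already for $n=3$ (see Section~\ref{sec:low}). Our contribution is an argument that never identifies the maximizing set. We show instead that, whatever this set is, a large i.i.d.\ market contains a copy of it that can be selected truthfully.

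\section{Notations and Preliminaries}

There are $n\ge2$ bidders with bids $\B=(b_1,\dots,b_n)\in[0,\infty)^n$. We write $\B_{-i}$ for the bids other than $b_i$, and $b^{(2)}$ for the second highest bid.

A deterministic auction is truthful if every bidder maximizes her utility by bidding her valuation, and this utility is nonnegative. In such an auction, bidder $i$ pays at most what she would pay under some take-it-or-leave-it price that depends only on $\B_{-i}$. Conversely, any family of such prices gives a truthful auction~\cite{GHKSW}. A randomized truthful auction is a distribution over deterministic ones.

\begin{define}
The \emph{monotone-price benchmark} is
\[
\M(\B)=\max_{0\le p_1\le\dots\le p_n\le b^{(2)}}\ \sum_{i\,:\,b_i\ge p_i}p_i .
\]
\end{define}

\begin{define}
A function $f$ from bid vectors of all lengths $n\geq 2$ to $[0,\infty)$ is an \emph{admissible benchmark} iff
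\begin{itemize}
\item raising a bid does not decrease $f$;
\item deleting a bid, while keeping the others in order, does not increase $f$;
\item $f(c\B)=c f(\B)$ for all $c>0$.
\end{itemize}
We put $\lambda(f)=\sup_{N\geq2}\E[f(v_1,\dots,v_N)]/N$, where the $v_i$ are independent equal-revenue bids.
\end{define}

The benchmark $\M$ is admissible. For the second property, note that a deleted bidder can be put back at the price of one of her neighbors, and that this does not lower $b^{(2)}$. The other two properties are immediate.

We shall work with finite grids $G=\{1,q,\dots,q^H\}$, where $q>1$ and $H\ge1$. For $x\in[0,\infty]$, let $\rd{x}$ be the largest element of $G\cup\{0\}$ that is at most $x$. For $g\in G$, let $w(g)=\pr[\rd{v}=g]$, where $v$ is an equal-revenue bid. Thus $\sum_{g\ge p}w(g)=1/p$ for $p\in G$. The weight $w$ of a vector is the product of the weights of its entries, and the weight of a set of vectors is the sum of their weights.

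\begin{define}
A \emph{grid auction} specifies the probability $z_i(\g_{-i},p)$ of offering the price $p\in G$ to bidder $i$, for every $i$ and $\g_{-i}\in G^{n-1}$. With the remaining probability it makes no offer. The expected payment of bidder $i$ on input $\g\in G^n$ is $x_i(\g)=\sum_{p\le g_i}p\,z_i(\g_{-i},p)$.
\end{define}

For every $i$ and $\g_{-i}$, a grid auction satisfies
\begin{equation}\label{eq:line}
\sum_{g_i\in G}w(g_i)\,x_i(\g)=\sum_{p\in G}z_i(\g_{-i},p)\le1 .
\end{equation}
A set $S\subseteq G^n$ is \emph{upward closed} if raising an entry of a vector in $S$ gives a vector in $S$. Let $S_{-i}=\{\g_{-i}:\g\in S\}$.

\begin{theorem}[Chen, Gravin and Lu {\cite[Section 3]{CGL}}]\label{thm:cgl}
Let $f:G^n\to[0,\infty)$ be nondecreasing in each entry, and let $\Lambda>0$. There is a grid auction with $\sum_i x_i(\g)\ge f(\g)/\Lambda$ for all $\g\in G^n$ if and only if every upward closed $S\subseteq G^n$ satisfies
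\[
\sum_{\g\in S}w(\g)f(\g)\le\Lambda\sum_{i=1}^n w(S_{-i}).
\]
\end{theorem}

\section{The Auction}

Throughout this section, $f$ is an admissible benchmark with $0<\lambda(f)<\infty$. Figure~\ref{fig:auction} describes an auction $\mathcal A_m$ for each integer $m\ge2$. The optimal auction will be a limit of these.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.4in}
{\bf Auction $\mathcal A_m$}

\medskip
{\sc Input:} Bid vector $\B=(b_1,\dots,b_n)$.
\begin{enumerate}
\item Let $G=\{1,q,\dots,q^H\}$, where $q=1+1/m$ and $H$ is the least integer with $q^H\ge m^2$.
\item By linear programming, and without looking at $\B$, find a grid auction $z$ with the best competitive ratio against $f$ on $G^n$.
\item Put $g_i=\max\{1,\rd{m b_i}\}$ for every bidder $i$.
\item For every $i$, offer bidder $i$ the price $p/m$ with probability $z_i(\g_{-i},p)$.
\end{enumerate}
\end{minipage}}}
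\caption{\label{fig:auction}The discretized auction.}
\end{figure}

The price offered to a bidder does not depend on her own bid, so $\mathcal A_m$ is truthful.

\subsection{Revenue Guarantee}

Fix $n\geq2$ and a grid $G$, and define
\[
\Lambda=\max_{S}\ \frac{\sum_{\g\in S}w(\g)f(\g)}{\sum_{i=1}^n w(S_{-i})},
\]
where $S$ ranges over the nonempty upward closed subsets of $G^n$. Our main task is to prove that $\Lambda\le\lambda(f)$. We may assume that $\Lambda>0$. From now on, $S$ is a set attaining the maximum, and $x_1,\dots,x_n$ are the payments of a grid auction given by Theorem~\ref{thm:cgl} for this $\Lambda$.

The plan is as follows. We first observe that on $S$, the grid auction earns exactly $f/\Lambda$ and wastes no probability. We then take a much larger market of $N$ bidders, select $n$ of them whose rescaled bids lie in $S$, and run the grid auction on these. The revenue is at most $f/\Lambda$ on every input. On the other hand, we design the selection so that its expected revenue from equal-revenue bids is $(1-o(1))N$. Comparing the two estimates gives $\Lambda\le\lambda(f)$.

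\begin{claim}\label{cl:tight}
We have:
\begin{enumerate}
\item[(a)] $\sum_i x_i(\g)=f(\g)/\Lambda$ for all $\g\in S$.
\item[(b)] $\sum_{g_i\,:\,\g\in S}w(g_i)\,x_i(\g)=1$ for all $i$ and all $\g_{-i}\in S_{-i}$.
\end{enumerate}
\end{claim}

\begin{proof}
By the choice of $S$, the revenue guarantee and~(\ref{eq:line}),
\[
\sum_i w(S_{-i})=\sum_{\g\in S}w(\g)\frac{f(\g)}{\Lambda}
\le\sum_i\sum_{\g_{-i}\in S_{-i}}w(\g_{-i})\sum_{g_i\,:\,\g\in S}w(g_i)\,x_i(\g)
\le\sum_i w(S_{-i}).
\]
Both inequalities are therefore equalities. Since all weights are positive, they are equalities term by term.
\end{proof}

\subsubsection{Selecting a Team}

Let $N>n$. A \emph{profile} is a vector $\V\in(0,\infty]^N$ with at most one infinite entry. It is \emph{generic} if no ratio $v_i/v_j$ of finite entries with $i\neq j$ is an integer power of $q$.

\begin{define}
A \emph{team} is a set $T=\{i_1<\dots<i_n\}\subseteq\{1,\dots,N\}$. It is \emph{feasible at scale $c>0$} iff the vector
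\[
\g(T,c)=\big(\rd{v_{i_1}/c},\dots,\rd{v_{i_n}/c}\big)
\]
belongs to $S$.
\end{define}

Since $S$ is upward closed, a feasible team stays feasible when $c$ is lowered or a bid is raised. Every team is feasible for small $c$, because $(q^H,\dots,q^H)\in S$. No team is feasible for large $c$, because it contains a finite bid. Moreover, $\g(T,c)$ is a left-continuous step function of $c$. Hence there is a largest scale at which some team is feasible. We denote it by $\gamma=\gamma(\V)$.

\begin{claim}\label{cl:pivot}
In a generic profile, exactly one bidder $y$ has $v_y/\gamma\in G$. She belongs to every team that is feasible at scale $\gamma$.
\end{claim}

\begin{proof}
Let $T$ be feasible at scale $\gamma$. If no $i\in T$ had $v_i/\gamma\in G$, then $\g(T,c)$ would be constant for $c$ near $\gamma$, contradicting the maximality of $\gamma$. By genericity, at most one bidder of the profile has this property.
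\end{proof}

\begin{define}
The bidder $y$ of Claim~\ref{cl:pivot} is the \emph{pivot}. The \emph{selected team} is the team that maximizes $\sum_{i\in T}|i-y|$ among those feasible at scale $\gamma$. Ties are broken lexicographically.
\end{define}

The next two claims give the properties of this rule that we need.

\begin{claim}\label{cl:infinite}
If $\V$ is generic and $v_k=\infty$, then $k$ is not the pivot, and $k$ belongs to the selected team.
\end{claim}

\begin{proof}
We have $k\ne y$ because $v_y$ is finite. Suppose that the selected team $T$ does not contain $k$. By symmetry, assume that $k>y$. Let $j$ be the largest member of $T$ below $k$. It exists and satisfies $j\ge y$, since $y\in T$.

Replace $j$ by $k$. In the new team, $k$ occupies the place that $j$ occupied, and her rounded bid is $q^H$. Thus the new team is feasible at scale $\gamma$. By Claim~\ref{cl:pivot} it contains $y$, so $j\ne y$. But then $y<j<k$, and the new team has a larger value of $\sum_i|i-y|$. This contradicts the choice of $T$.
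\end{proof}

\begin{claim}\label{cl:stable}
Let $\V$ be generic with $v_k=\infty$, and let $\gamma$ and $T$ be its scale and selected team. Let $\V'$ be a generic profile obtained by lowering $v_k$. If $T$ is feasible at scale $\gamma$ in $\V'$, then $\V'$ also has scale $\gamma$ and selected team $T$.
\end{claim}

\begin{proof}
A team that is feasible at some scale in $\V'$ is feasible at that scale in $\V$. Hence $\gamma(\V')=\gamma$. The pivot $y\neq k$ of $\V$ still satisfies $v_y/\gamma\in G$, so she is the pivot of $\V'$. The two selections therefore use the same objective and the same tie-breaking rule. The candidates in $\V'$ form a subfamily of those in $\V$, and this subfamily contains $T$.
\end{proof}

\subsubsection{Main Analysis}

\begin{lemma}\label{lm:main}
We have $\Lambda\le\lambda(f)$.
\end{lemma}

\begin{proof}
Consider a finite generic profile $\V$ with scale $\gamma$ and selected team $T=\{i_1<\dots<i_n\}$. Put $\g=\g(T,\gamma)\in S$. Charge bidder $i_r$ the amount $\pi_{i_r}(\V)=\gamma\,x_r(\g)$, and put $\pi_k(\V)=0$ for $k\notin T$. The vector $\gamma\g$ is entrywise at most $(v_{i_1},\dots,v_{i_n})$. By Claim~\ref{cl:tight}(a) and admissibility,
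\begin{equation}\label{eq:atmost}
\sum_{k=1}^N\pi_k(\V)=\frac{\gamma f(\g)}{\Lambda}=\frac{f(\gamma\g)}{\Lambda}\le\frac{f(\V)}{\Lambda}.
\end{equation}

Now draw $v_1,\dots,v_N$ independently from the equal-revenue distribution. The profile is generic almost surely. Fix a bidder $k$, and condition on a generic $\V_{-k}$ with at least $n$ entries that are at least $q^H$. We claim that
\begin{equation}\label{eq:atleast}
\E[\pi_k(\V)\mid \V_{-k}]\ge1 .
\end{equation}

Let $\gamma$ and $T$ now denote the scale and the selected team of the profile $(\infty,\V_{-k})$. The $n$ large bids form a team that is feasible at scale $1$, so $\gamma\ge1$. By Claim~\ref{cl:infinite}, bidder $k$ belongs to $T$, say as its $r$-th member. Let $\g_{-r}\in S_{-r}$ consist of the rounded bids $\rd{v_i/\gamma}$ of the other members.

Consider any $g_r\in G$ for which $\g=(g_r,\g_{-r})\in S$. Since $\gamma\ge1$, the event $\rd{v_k/\gamma}=g_r$ has probability $w(g_r)/\gamma$. On this event, $T$ is feasible at scale $\gamma$ in $\V$. So Claim~\ref{cl:stable} gives $\pi_k(\V)=\gamma\,x_r(\g)$ almost surely. Summing over these disjoint events and applying Claim~\ref{cl:tight}(b), we get
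\[
\E[\pi_k(\V)\mid\V_{-k}]\ge\sum_{g_r\,:\,\g\in S}\frac{w(g_r)}{\gamma}\cdot\gamma\,x_r(\g)=1 .
\]
This proves~(\ref{eq:atleast}).

Let $\theta_N$ be the probability that at least $n$ out of $N-1$ equal-revenue bids are at least $q^H$. Equations~(\ref{eq:atmost}) and~(\ref{eq:atleast}) give $\Lambda\,\theta_N\le\E[f(\V)]/N\le\lambda(f)$. Since $n$ and $G$ are fixed, $\theta_N\to1$ as $N\to\infty$.
\end{proof}

\begin{thm}\label{thm:upper}
For every $n\ge2$, there is a truthful auction whose expected revenue is at least $f(\B)/\lambda(f)$ on every $\B\in[0,\infty)^n$.
\end{thm}

\begin{proof}
Fix $\B$, and run $\mathcal A_m$ with $m\ge\max_i b_i$. By Theorem~\ref{thm:cgl} and Lemma~\ref{lm:main}, the grid auction of Step~2 earns at least $f(\g)/\lambda(f)$ on $\g$. We have $g_i\ge mb_i/q$ for every $i$, so $f(\g)\ge mf(\B)/q$. A bidder with $mb_i\ge1$ has $b_i\geq g_i/m$, and hence pays at least $x_i(\g)/m$ in expectation. Any other bidder has $x_i(\g)\le g_i=1$. Thus the expected revenue of $\mathcal A_m$ is at least
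\begin{equation}\label{eq:approx}
\frac{f(\B)}{(1+1/m)\,\lambda(f)}-\frac nm .
\end{equation}

To remove the error, identify an auction with a family of price distributions $\mu_{i,\B_{-i}}$ on $[0,\infty]$, where the price $\infty$ means no offer. The probability measures on $[0,\infty]$ are weakly compact. By Tychonoff's theorem, the sequence $(\mathcal A_m)$ has a cluster point $\mathcal A$ in the product topology. For fixed $\B$, the expected revenue $\sum_i\int_{[0,b_i]} p\;d\mu_{i,\B_{-i}}(p)$ is upper semicontinuous in this topology. So~(\ref{eq:approx}) shows that $\mathcal A$ earns at least $f(\B)/\lambda(f)$.

Finally, implement $\mathcal A$ by drawing $\xi$ uniformly from $(0,1)$ and offering each bidder $i$ the $\xi$-quantile of $\mu_{i,\B_{-i}}$. This is a distribution over deterministic truthful auctions.
\end{proof}

\subsection{Optimality}

The matching bound is the argument of Goldberg et al.~\cite{GHKS}, which we include for completeness.

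\begin{thm}\label{thm:lower}
If for every $N\geq2$ some truthful auction for $N$ bidders is $\rho$-competitive against $f$, then $\rho\ge\lambda(f)$.
\end{thm}

\begin{proof}
Draw $N$ independent equal-revenue bids $v_i$, and submit the bids $\rd{v_i}$. A price $p$ is accepted with probability at most $1/p$. Hence every truthful auction earns at most $N$ in expectation, and $\E[f(\rd{v_1},\dots,\rd{v_N})]\le\rho N$. Now $\rd{v_i}\ge\min\{v_i,q^H\}/q$. Letting $H\to\infty$ and then $q\to1$, we get $\E[f(\V)]\le\rho N$.
\end{proof}

\section{The Value of the Constant}

We now take $f=\M$, and show that $\lambda(\M)=\lambda^*$ lies between $2.81$ and $4.92$. Together with Theorems~\ref{thm:upper} and~\ref{thm:lower}, this identifies $\lambda^*$ as the optimal ratio. In this section we list the bidders in reverse, so that \emph{prices are nonincreasing}. This does not affect $\lambda_N$. We put $\M=0$ when there are fewer than two bidders.

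Let $\Pi$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $dt\,dz/z^2$. A point $(t,z)$ represents a bidder with position $t$ and bid $z$, and the bidders are ordered by position. Let $\Pi_N$ consist of the $N$ highest bidders, and let $z_N$ be the lowest bid among them.

\begin{claim}\label{cl:poisson}
We have $\lambda_N=\E[\M(\Pi_N)]$. In particular, $\lambda_N$ is nondecreasing, and $\lambda(\M)=\lambda^*$.
\end{claim}

\begin{proof}
The numbers $1/z_1<1/z_2<\cdots$ are the arrival times of a unit-rate Poisson process, so $\E[z_N]=1/(N-1)$. Divide the bids of $\Pi_N$ by $z_N$. The result is independent of $z_N$, and consists of $N-1$ independent equal-revenue bids with a bid of $1$ inserted in a uniformly random place. The same description holds for $N$ independent equal-revenue bids divided by their minimum, and this minimum has mean $N/(N-1)$. The claim follows from admissibility.
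\end{proof}

\subsection{A Lower Bound}\label{sec:low}

\begin{theorem}
We have $\lambda^*>2.81$.
\end{theorem}

\begin{proof}
For $N\ge3$, take $N-1$ independent equal-revenue bids, and insert a bid of $1$ so that exactly $j$ bidders come after it. Let $\delta_{N,j}\geq0$ be the expected increase in $\M$. By the proof of Claim~\ref{cl:poisson}, $\lambda_2=2$ and
\[
\lambda_N-\lambda_{N-1}=\frac1{N(N-1)}\sum_{j=0}^{N-1}\delta_{N,j}.
\]

For $N=3$, let $z$ be the smaller of the two old bids, so that $\pr[z>s]=s^{-2}$ for $s\geq 1$. The increases for $j=0,1,2$ are $1$, $(2-z)^+$ and $(3-2z)^+$. Their means are $1$, $1/2$ and $1/3$. Hence $\lambda_3=2+11/36$.

Let $N\ge4$. The insertion does not change the second highest bid. Let $V$ be the best revenue from the bidders before the new one, using nonincreasing prices bounded by that bid. These prices may be taken to be at least $1$. Hence the new value of $\M$ is at least $V+j+1$. We bound the old value in three cases.

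\paragraph{Case $j=0$} The old value is $V$, so $\delta_{N,0}\ge1$.

\paragraph{Case $j=1$} Let $a$ and $b$ be the bids just before and just after the new bidder, and consider an optimal price vector for the old bidders. If the price for $b$ is at most $a$, the revenue is at most $V+\min\{a,b\}$. Otherwise $a$ does not buy, and lowering her price to $a$ would add $a$ to the revenue from the earlier bidders. In that case the revenue is at most $V-a+b$. So the increase is at least $(2-\max\{\min\{a,b\},\,b-a\})^+$. Integrating separately over $a>b$ and $a<b$, we get
\[
\delta_{N,1}\ge\int_1^2\frac{2-b}{b^3}\,db+\int_1^2\Big(\frac{2-a}{a}-\ln\frac{2+a}{2a}\Big)\frac{da}{a^2}
=1-\frac32\ln\frac32>0.391 .
\]

\paragraph{Case $j=2$} Let $a,b$ be the last two bids, in this order. They contribute at most $a+b$ if $a>b$, and at most $\max\{2a,b\}$ if $a<b$. For $s\geq2$ we have $\pr[a<b,\ \max\{2a,b\}<s]=1/2-1/s$. Hence
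\[
\delta_{N,2}\ge\frac12\int_1^2\big(2-a-\ln(3-a)\big)\frac{da}{a^2}+\int_2^3\Big(\frac12-\frac1s\Big)ds
=1+\frac{\ln2}{3}-\ln3>0.132 .
\]

Since $\sum_{N\ge4}1/(N(N-1))=1/3$, we conclude that $\lambda^*>2+11/36+1.523/3>2.81$.
\end{proof}

\paragraph{Remark} The optimal ratio for three bidders exceeds $\lambda_3\approx2.306$. Take three independent equal-revenue bids, and multiply the first two by $3/2$. Every truthful auction now earns at most $4$, and the second-price auction earns exactly $4$. Thus $\E[2b^{(2)}]=8$. The lowest bidder adds $\ln\frac32+\frac12$, $\frac14$ and $\frac16$ to $\E[\M]$ on the events that she is third, second and first. The ratio is therefore at least $2+(\ln\frac32+\frac{11}{12})/4>2.33$. This is why Lemma~\ref{lm:main} has to pass to a larger market.

\subsection{An Upper Bound}

Extend the Poisson process to all positions $t\ge0$, and discard the bids below some $\epsilon>0$. Let $\Pi^\epsilon$ be the set of remaining bidders with positions in $[0,1]$, and let $K=|\Pi^\epsilon|$. By monotone convergence, $\E[\M(\Pi^\epsilon)]\to\lambda^*$ as $\epsilon\to0$. None of our final bounds will depend on $\epsilon$.

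\begin{define}
Fix $\kappa>1$. For $c,t\ge0$, let $D_c(t)$ be the maximum, over $s\in[0,1]$ and over nonincreasing prices that are at most $c$, of the revenue from the bidders in $(t,t+s]$ minus $\kappa s$. We write $D_c=D_c(0)$.
\end{define}

For a given $c>0$, let $T_1<T_2<\cdots$ be the positions of the bidders who bid at least $c$. These form a Poisson process of rate at most $1/c$. Hence $T_j/c$ stochastically dominates the $j$-th arrival time $\tau_j$ of a unit-rate Poisson process. By the strong Markov property, $D_c(T_j)$ is independent of $T_j$ and has the same distribution as $D_c$.

\begin{claim}\label{cl:derivative}
The function $c\mapsto D_c$ is nondecreasing and $K$-Lipschitz, with $D_0=0$. Wherever its derivative exists, it is at most
\[
\nu_c=\big|\{j\ge1: D_c\le jc-\kappa T_j+D_c(T_j)\}\big| .
\]
\end{claim}

\begin{proof}
Monotonicity and $D_0=0$ are clear. Take an optimal solution for $D_c$, and suppose that $r$ bidders buy at the price $c$ in it. Truncating all prices at $c-h$ loses at most $hK$, and loses at most $hr$ when $h$ is small. This gives the Lipschitz bound, and shows that the derivative is at most $r$.

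The price $c$ is offered to an initial segment of the bidders, so these $r$ buyers are at $T_1,\dots,T_r$. For $j\le r$, the solution earns exactly $jc$ from $(0,T_j]$, and its remainder is a feasible solution for $D_c(T_j)$. Hence $r\le\nu_c$.
\end{proof}

The next claim is a standard computation from queueing theory.

\begin{claim}\label{cl:walk}
For all $y\ge0$, we have $\sum_{j\ge1}\pr[3\tau_j\le j+y]=y/2+5/8$.
\end{claim}

\begin{proof}
Let $X_t=|\{j:\tau_j\le t\}|-3t$, and let $L$ be the expected time that $X$ spends in $[0,\infty)$. This is finite by a Chernoff bound. The process has mean drift $-2$ and no downward jumps. So for $a\geq0$, it first hits $-a$ after expected time $a/2$, and it spends expected time $a/2+L$ in $[-a,\infty)$.

The positive part of $X$ starts at $0$ and is eventually $0$. Its expected total decrease is $3L$. Its expected total increase is $L$ from jumps that start in $[0,\infty)$, plus $\int_0^1(1-a)\,da/2=1/4$ from jumps that start in $[-1,0)$. Therefore $L=1/8$.

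The sum in the claim is the expected number of jumps that start in $[-y-1,\infty)$. Since jumps occur at rate $1$, this equals $(y+1)/2+L$.
\end{proof}

\begin{lemma}\label{lm:mean}
For $\kappa=3$ and all $c>0$, we have $\E[D_c]\le5c/4$.
\end{lemma}

\begin{proof}
Let $\sigma=\sup_{c>0}\E[D_c]/c$, which is at most $\E[K]<\infty$. Using $D_c\ge0$, conditioning on $D_c(T_j)$ and applying Claim~\ref{cl:walk}, we get
\[
\E[\nu_c]\le\sum_{j\ge1}\pr\big[3T_j\le jc+D_c(T_j)\big]\le\frac{\E[D_c]}{2c}+\frac58\le\frac\sigma2+\frac58 .
\]
By Claim~\ref{cl:derivative}, $\E[D_c]\le\int_0^c\E[\nu_s]\,ds$. Hence $\sigma\le\sigma/2+5/8$.
\end{proof}

\begin{theorem}\label{thm:num}
We have $\lambda^*<4.92$.
\end{theorem}

\begin{proof}
Put $\kappa=3$ and $c=2/3>\epsilon$. Let $n(s)$ be the number of bids in $\Pi^\epsilon$ that are at least $s$. Take an optimal price vector for $\M(\Pi^\epsilon)$, and truncate its prices at $c$. The truncated vector earns at most $3+D_c$. No buyer paid more than her own bid or the second highest bid, so the truncation loses at most $\int_c^\infty n(s)\mathbf 1[n(s)\ge2]\,ds$.

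For $s\geq c$, the variable $n(s)$ is Poisson with mean $1/s$, and the integrand has mean $(1-e^{-1/s})/s$. By Lemma~\ref{lm:mean},
\[
\E[\M(\Pi^\epsilon)]\le3+\frac56+\int_0^{3/2}\frac{1-e^{-u}}{u}\,du .
\]
The integral equals the alternating series $\sum_{k\ge1}(-1)^{k+1}(3/2)^k/(k\cdot k!)$. Its first five terms show that it is less than $1.085$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Rate of Convergence}

\begin{lemma}\label{lm:exp}
Let $0<\alpha<1$ and $\kappa=1/(1-\alpha)$. For all $c>0$, we have $\E[e^{\alpha D_c/c}]\le e^{2/\alpha}$.
\end{lemma}

\begin{proof}
Put $\psi(c)=\E[e^{\alpha D_c/c}]$. Since $0\le D_c/c\le K$ and $K$ is a Poisson variable, $\psi$ is bounded and locally Lipschitz. We have $\E[e^{\alpha(1-\kappa\tau_1)}]=e^\alpha(1-\alpha)\le1-\alpha^2/2$. By the definition of $\nu_c$,
\[
\E\big[\nu_c\,e^{\alpha D_c/c}\big]\le\sum_{j\ge1}\E\big[e^{\alpha(j-\kappa T_j/c)}\big]\,\psi(c)\le\frac{2}{\alpha^2}\,\psi(c).
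\]
Claim~\ref{cl:derivative} and Jensen's inequality for $x\ln x$ now give, for almost every $c$,
\[
c\,\psi'(c)\le\E\big[(\alpha\nu_c-\alpha D_c/c)\,e^{\alpha D_c/c}\big]\le\frac2\alpha\,\psi(c)-\psi(c)\ln\psi(c).
\]
That is, $(c\ln\psi(c))'\le2/\alpha$. The lemma follows by integrating from $0$.
\end{proof}

\begin{theorem}
We have $0\le\lambda^*-\lambda_N=O(N^{-1/3})$.
\end{theorem}

\begin{proof}
Let $N\ge16$, $c=2/N>\epsilon$, $\alpha=c^{1/3}$ and $\kappa=1/(1-\alpha)$. Let $A$ be the set of bidders in $\Pi^\epsilon$ who bid at least $c$, and let $a(t)$ be the number of them with positions in $(t,1]$.

Take an optimal price vector for $\M(\Pi^\epsilon)$. Let $t$ be the position of the last bidder who buys at a price above $c$, with $t=0$ if there is none. The revenue $V$ from $[0,t]$ comes only from $A$. The revenue from $(t,1]$ is at most $\kappa(1-t)+D_c(t)$.

If $|A|\ge2$, then keeping the prices up to $t$ and offering $c$ afterwards shows that $\M(A)\ge V+c\,a(t)$. If $|A|\le1$, then $V=0$ and $c\,a(t)\le c$. In both cases,
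\[
\M(\Pi^\epsilon)\le\M(A)+c+(\kappa-1)+\sup_{s\in[0,1]}\big(1-s-c\,a(s)\big)+\max_{s\in\{0,T_1,\dots,T_{|A|}\}}D_c(s).
\]
We have $\kappa-1\le2\alpha$. By Doob's inequality, the supremum has mean at most $2\sqrt c$. By Jensen's inequality and Lemma~\ref{lm:exp}, the maximum has mean at most
\[
\frac c\alpha\ln\Big(\big(1+\E|A|\big)\,e^{2/\alpha}\Big)=\frac c\alpha\ln\Big(1+\frac1c\Big)+\frac{2c}{\alpha^2}.
\]
Letting $\epsilon\to0$, we obtain $\lambda^*\le\E[\M(A)]+O(c^{1/3})$.

Given $|A|=k\geq2$, the bids in $A$ are $c$ times independent equal-revenue bids, so $\M(A)$ has mean $ck\lambda_k$. The variable $|A|$ is Poisson with mean $1/c=N/2$. Therefore, with $\lambda_1=0$,
\[
\E[\M(A)]=\E[\lambda_{|A|+1}]\le\lambda_N+\lambda^*\,\pr[|A|\ge N]=\lambda_N+O(1/N),
\]
by Theorem~\ref{thm:num} and Chebyshev's inequality. The theorem follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AH}
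G.~Aggarwal and J.~D. Hartline.
Knapsack auctions.
In \emph{SODA}, 2006.

\bibitem{BKKLRX}
S.~Bhattacharya, E.~Koutsoupias, J.~Kulkarni, S.~Leonardi, T.~Roughgarden, and X.~Xu.
Near-optimal multi-unit auctions with ordered bidders.
In \emph{EC}, pages 91--102, 2013.
Journal version: Prior-free multi-unit auctions with ordered bidders, \emph{Theoretical Computer Science}, 2020.

\bibitem{BKX}
S.~Bhattacharya, J.~Kulkarni, and X.~Xu.
Constant-competitive prior-free auction with ordered bidders.
arXiv:1212.3079, 2012.

\bibitem{CGL}
N.~Chen, N.~Gravin, and P.~Lu.
Optimal competitive auctions.
In \emph{STOC}, 2014. arXiv:1401.0880.

\bibitem{CGL2}
N.~Chen, N.~Gravin, and P.~Lu.
Competitive analysis via benchmark decomposition.
In \emph{EC}, 2015. arXiv:1411.2079.

\bibitem{GHKS}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, and M.~Saks.
A lower bound on the competitive ratio of truthful auctions.
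In \emph{STACS}, 2004.

\bibitem{GHKSW}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright.
Competitive auctions.
\emph{Games and Economic Behavior}, 55(2):242--269, 2006.

\bibitem{HR}
J.~D. Hartline and T.~Roughgarden.
Optimal mechanism design and money burning.
In \emph{STOC}, 2008.

\bibitem{KLR}
E.~Koutsoupias, S.~Leonardi, and T.~Roughgarden.
Near-optimal multi-unit auctions with ordered bidders.
arXiv:1212.2825, 2012.

\bibitem{LR}
S.~Leonardi and T.~Roughgarden.
Prior-free auctions with ordered bidders.
In \emph{STOC}, 2012.

\end{thebibliography}

\end{document}
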